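# Escaping Saddles in Two-Layer Networks: Global Convergence on the Circle via the $\ell_1$ Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gradient flow is expected to train wide two-layer networks to zero risk. For general targets, the known theorems either assume that the flow converges or start it near the target. We remove both hypotheses for planar inputs and nonnegative weights. The key is the derivative of the risk in the width of a cluster of neurons. This derivative is the potential of an $\ell_1$-type kernel, and it is strictly negative at the non-optimal stationary points that the flow can approach. For piecewise regular targets, every initialization with infinitely many directions converges to the target. A teacher with $k$ neurons is recovered from every initialization with $k+1$ distinct directions. For positive target densities of bounded variation, every initialization with $N$ distinct directions reaches the optimal order of risk, $N^{-4}$. We also prove that the Wasserstein gradient flow of the $\dot H^{-2}$ discrepancy on the circle converges from every bounded density to every target, at rate $O(1/t)$ when both are bounded below.

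## 1. Introduction

A two-layer network can be described by a measure on the space of neurons. Its risk is convex in that measure. Training, however, moves the neurons themselves, and the resulting flow has many non-optimal stationary points. Two versions of this flow have received most of the attention.

1. *Both layers trained.* Chizat and Bach [CB18] showed that if a flow with neurons in every direction converges, then its limit is optimal; see also [Woj20]. Convergence itself is a hypothesis. For a single teacher neuron, global convergence is known [XD23]. For positive, regular target densities, Chizat, Colombo, Colombo and Fernández-Real [CCCF26, Theorem 1.7] proved convergence when the initial risk is small. At finite width, spurious local minima exist [SS18]. Zimmermann, Balakin, Grillo and Loho [ZBGL26] show that they occur even for planar features, and study their removal by a skip connection.

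2. *Output weights frozen.* This is the Wasserstein gradient flow of a maximum mean discrepancy [AKSG19]. For the $\dot H^{-s}$ discrepancy, global convergence is known when $s=1$ [BV23, CCCF26]. For $s>1$ there are local results [CCCF26, Theorem 1.4], results under uniform-in-time bounds [RSW26], and results for the uniform target [LR26].

Global convergence of both flows is left open in [CCCF26], including the two cases on the circle that are simulated there: the ReLU flow and the $\dot H^{-2}$ flow. We prove global convergence in both cases.

Let $\mathbb T=\mathbb R/\pi\mathbb Z$, and let $\nu\neq0$ be a finite nonnegative measure on $\mathbb T$. Fix a positive continuous function $p$ of bounded variation. For a finite nonnegative measure $\mu$, define the residual, the risk and its first variation by

$$
r_\mu(x)=\int|\sin(x-y)|\,(\mu-\nu)(dy),\qquad L(\mu)=\frac12\int r_\mu^2\,p\,dx,\qquad u_\mu(\theta)=\int|\sin(\theta-x)|\,r_\mu(x)p(x)\,dx .
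$$

Fix $\kappa>0$ and an initial measure $\mu_0\ne0$. The training flow is $\mu_t=(\theta_t)_\#(m_t\mu_0)$, where $u_t=u_{\mu_t}$ and

$$
\dot\theta_t(z)=-u_t'(\theta_t(z)),\qquad \dot m_t(z)=-\kappa\,u_t(\theta_t(z))\,m_t(z),\qquad \theta_0(z)=z,\quad m_0=1. \tag{1.1}
$$

**Example 1.** Let $p$ be constant, and let $\nu$ consist of $k$ equally spaced unit atoms.

- Let $\mu_0$ consist of $k$ unit atoms at the midpoints. By reflection symmetry the directions never move, so the risk does not tend to zero.
- Add one more neuron in any new direction, with any positive weight. Then $\mu_t\to\nu$, by Corollary 2.

Our argument has a parallel in an idea of Ruan, Liu and Jordan [RLJ21] from kernel feature selection. They attach a scale $\beta\ge0$ to a feature and differentiate their objective at $\beta=0$. For an $\ell_1$ kernel, the derivative is governed by the conditionally negative definite kernel $|x-x'|$, whose spectrum misses no frequency. A collapsed scale is therefore not stationary while enough signal remains.

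We attach the scale to a cluster of neurons instead. If a neuron of mass $m$ at $\theta$ is spread to variance $\beta$, then at a stationary point

$$
\frac{dL}{d\beta}\Big|_{\beta=0^+}=m\,p(\theta)\int|\sin(\theta-y)|\,(\mu-\nu)(dy). \tag{1.2}
$$

The chordal distance $|\sin(\theta-y)|$ is the circular counterpart of $|x-x'|$. We show that (1.2) is strictly negative at *every* neuron of a non-optimal limit point. Clusters therefore cannot take turns being stable, and we need not know in advance that the flow converges.

Section 2 sets up the flow. Section 3 derives (1.2) and determines its sign. Section 4 treats the training of both layers. Section 5 treats frozen output weights, where the same kernel yields an exact identity for the local scale. Supporting estimates are proved in the Appendix.

### 1.1. Notation

| Symbol | Meaning |
|---|---|
| $N$ | the number of points in $\operatorname{supp}\mu_0$, possibly infinite |
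| $D(\mu)$ | the dissipation $\int(u_\mu'^2+\kappa u_\mu^2)\,d\mu$ |
| stationary | $D(\mu)=0$, that is, $u_\mu=u_\mu'=0$ on $\operatorname{supp}\mu$ |
| gap | a component of $\mathbb T\setminus\operatorname{supp}\mu$, for $\mu\neq0$ |
| active gap | a gap $I$ with $\nu(I)>0$ |
| $\Omega$ | the set of weak limit points of $\mu_t$ as $t\to\infty$ |

Convergence of measures is weak convergence. Positive constants $c,C$ may change from line to line.

## 2. Networks with a Kinked Activation

### 2.1. From neurons to measures

Consider the network $f(X)=\sum_j a_j|\langle w_j,X\rangle|$ on $\mathbb R^2$. Each unit is a pair of opposite ReLUs. Take the square loss, a teacher of the same form, and an input density $q$. Let $\theta_j$ be the direction of the line $w_j^\perp$, and put $m_j=a_j\|w_j\|$. The risk is then $L(\sum_j m_j\delta_{\theta_j})$, with

$$
p(x)=\int_0^\infty \rho^3\big(q(\rho e^{ix})+q(-\rho e^{ix})\big)\,d\rho .
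$$

Every nondegenerate Gaussian input gives an admissible $p$.

Gradient flow in $(a_j,w_j)$ preserves the balance $a_j=\|w_j\|$, and for balanced weights it is (1.1) with $\kappa=2$. The ReLU flow of [CCCF26] on the circle is (1.1) with $\kappa=4$ and constant $p$.

### 2.2. Basic properties of the flow

**Proposition 1.** *The following statements hold.*

*(a) In the sense of distributions,*

$$
r_\mu''+r_\mu=2(\mu-\nu),\qquad u_\mu''+u_\mu=2p\,r_\mu. \tag{2.1}
$$

*The map $\mu\mapsto u_\mu$ is continuous into $C^2(\mathbb T)$.*

*(b) The flow (1.1) has a unique global solution. Its total mass is bounded, and each $\theta_t$ is a homeomorphism of $\mathbb T$.*

*(c) We have $\frac{d}{dt}L(\mu_t)=-D(\mu_t)$ and $\|\partial_tu_t\|_\infty\to0$. The set $\Omega$ is compact and nonempty. Its elements are stationary and have risk $L_\infty=\lim_t L(\mu_t)$.*

The proof is in Appendix A.1.

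### 2.3. Regularity of the target

We need the following condition only at infinite width.

**Assumption 1.** There is a finite subset of $\mathbb T$ such that, on each complementary open arc, $\nu$ has a density of one of two types:

- $e^\psi$ with $\psi$ of bounded variation;
- bounded and monotone, possibly zero.

**Remark.** Atoms are allowed on the finite set. Assumption 1 covers all finite teachers, all nonnegative real-analytic densities, and all positive Lipschitz densities. In particular, it covers every target of [CCCF26, Theorem 1.7] on the circle.

## 3. Why the Kink Matters

### 3.1. The derivative in the scale of a cluster

**Proposition 2.** *Let $\mu$ be stationary, with an atom of mass $m$ at $\theta$. Form $\mu_\beta$ by replacing this atom with two atoms of mass $m/2$ at $\theta\pm\sqrt\beta$. Then the right derivative of $L(\mu_\beta)$ at $\beta=0$ equals*

$$
\tfrac m2\,u_\mu''(\theta)=m\,p(\theta)\,r_\mu(\theta).
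$$

*Proof.* Since $L$ is quadratic,

$$
L(\mu_\beta)-L(\mu)=\int u_\mu\,d(\mu_\beta-\mu)+\tfrac12\int(r_{\mu_\beta}-r_\mu)^2p\,dx .
$$

The first term is $\frac m2u_\mu''(\theta)\beta+o(\beta)$. The difference of residuals is $O(\sqrt\beta)$ within distance $\sqrt\beta$ of $\theta$, and $O(\beta)$ elsewhere. Hence the second term is $O(\beta^{3/2})$. Finally, use (2.1) and $u_\mu(\theta)=0$. ∎

**Remark.** Splitting a neuron is a known second-order test [LWW19, SYS21], and the curvature at student units also plays a role in [ZBGL26]. What we use is the form of the kernel in (1.2):

$$
|\sin x|=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\cos 2jx}{4j^2-1}.
$$

The weights $1/(4j^2-1)$ correspond to the measure $d\zeta/\zeta^2$ of [RLJ21]. None of them vanishes, and they are inverted by the local operator in (2.1). This lets us read off the sign of (1.2) from a single gap.

### 3.2. The sign on a gap

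Let $I=(a,b)$ with $0<b-a\le\pi$. For a finite measure $\xi\ge0$ on $I$, consider the problem

$$
r''+r=-2\xi\ \text{ on } I,\qquad \int_I r(x)\sin x\;p\,dx=\int_I r(x)\cos x\;p\,dx=0. \tag{3.1}
$$

It has a unique solution, obtained from any particular solution by subtracting its $L^2(I,p)$ projection onto $\operatorname{span}(\sin,\cos)$. The solution is continuous on $[a,b]$ and linear in $\xi$.

Suppose that $I$ is a gap of a stationary $\mu$. Since $u_\mu(a)=u_\mu'(a)=0$, equation (2.1) gives

$$
u_\mu(\theta)=2\int_a^\theta\sin(\theta-x)\,r_\mu(x)p(x)\,dx,\qquad\theta\in[a,b]. \tag{3.2}
$$

The conditions $u_\mu(b)=u_\mu'(b)=0$ then say that $r_\mu$ solves (3.1) with $\xi=\nu|_I$.

**Lemma 1.** *If $\xi=0$, the solution of (3.1) vanishes. Otherwise $r(a)<0$, $r(b)<0$, and*

$$
\int_a^\theta\sin(\theta-x)\,r\,p\,dx<0\qquad\text{for all }\theta\in I .
$$

*Proof.* Let $x_0$ be the midpoint of $I$. Put $y=\tan(x-x_0)$ and $R(y)=r(x)/\cos(x-x_0)$. The differential equation says that $R$ is concave, and that it is affine only if $\xi=0$. The integral conditions say that $R$ is orthogonal to affine functions of $y$ for the positive weight $\cos^2(x-x_0)p(x)\,dx$. So $\xi=0$ gives $R=0$.

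Let $\xi\neq0$. Orthogonality to constants shows that $\{R>0\}$ is a nonempty interval $(y_1,y_2)$. If this interval reached an end of the domain, some nonzero affine function $\ell$ would satisfy $R\ell\ge0$, contradicting orthogonality. So both $y_i$ are interior points.

By concavity, $R(y)\le-c\operatorname{dist}(y,[y_1,y_2])$ outside $[y_1,y_2]$. Since $r=R/\sqrt{1+y^2}$, we obtain $r(a),r(b)<0$. This includes the case $b-a=\pi$.

Finally, $\mathbf 1_{x<\theta}\sin(\theta-x)/\cos(x-x_0)$ is a convex, non-affine function $g$ of $y$. Let $\ell$ be the affine function that agrees with $g$ at $y_1$ and $y_2$. Then $R\,(g-\ell)\le0$, and this product is not identically zero. Integrating it against the weight proves the last claim. ∎

The next lemma compares the two ends of a gap. Its proof is in Appendix A.2.

**Lemma 2.** *Let $h=b-a$, and let $\omega$ be the oscillation of $\log p$ on $I$. Suppose that $\xi$ has a density between constants $g_-\geq0$ and $g_+>0$. Then*

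$$
c\,g_-h^2\le|r(a)|,\,|r(b)|\le C\,g_+h^2,\qquad |r(b)|\ge\frac{g_-}{g_+}\,e^{-C(h^2+\omega)}\,|r(a)| ,
$$

*where $c,C$ depend only on $p$. The second inequality also holds with $a$ and $b$ exchanged.*

### 3.3. The landscape

**Proposition 3.** *Let $\mu\neq\nu$ be stationary. Suppose that $\mu$ has finite support or that Assumption 1 holds. Then:*

- *$\operatorname{supp}\mu$ is finite, and every gap is active;*
- *$u_\mu<0$ off $\operatorname{supp}\mu$;*
- *$u_\mu''<0$ on $\operatorname{supp}\mu$.*

*Proof.* If $\mu=0$, then $u_\mu<0$ everywhere. Let $\mu\ne0$, and drop the subscript.

Some gap is active. Otherwise Lemma 1 and (3.2) give $u\equiv0$, and (2.1) gives $\mu=\nu$.

Let $(a_0,a_1)$ be an active gap. By Lemma 1, $u''(a_1)=2p(a_1)r(a_1)<0$. So $a_1$ is an isolated zero of $u$, and hence is isolated in the support. The next gap $(a_1,a_2)$ has $r(a_1)\ne0$, so it is active too. Continue in this way. If the sequence reaches $a_0+\pi$, all claims follow from Lemma 1 and (3.2).

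Otherwise $a_n\uparrow a_*$, and the support is infinite, so Assumption 1 holds. Since $u(a_n)=u'(a_n)=0$, we have $u(a_*)=u''(a_*)=0$. Thus $r(a_n)\to r(a_*)=0$.

For large $n$, the gaps $I_n=(a_n,a_{n+1})$ lie in one arc from Assumption 1, where $\nu$ has a density $g$. The lengths $h_n$ and oscillations $\omega_n$ of Lemma 2 satisfy $\sum_n(h_n^2+\omega_n)<\infty$. There are two cases.

- Suppose that $\log g$ has bounded variation on a left neighborhood of $a_*$. Iterating Lemma 2 gives $|r(a_n)|\ge c>0$, a contradiction.
- Otherwise $g$ is monotone and $g(a_*-)=0$. Since all $I_n$ are active, $g$ is positive and nonincreasing to the left of $a_*$. The ratios in Lemma 2 telescope, giving $|r(a_n)|\ge c\,g(a_n)$. Lemma 2 also gives $|r(a_n)|\le C g(a_n)h_n^2$. This contradicts $h_n\to0$. ∎

**Remark.** Finitely supported stationary measures correspond to critical points of free-knot spline approximation, a classical subject [BCSW78]. Our contribution is the control of the dynamics that Proposition 3 makes possible.

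## 4. Guarantees When Both Layers Are Trained

**Roadmap.** Section 4.1 states the main theorem and three consequences. Section 4.2 proves the theorem, and Section 4.3 proves the consequences.

### 4.1. No neuron is wasted

**Theorem 1.** *Suppose that $N<\infty$ or that Assumption 1 holds. Then one of the following occurs:*

1. *$\mu_t\to\nu$ and $L(\mu_t)\to0$;*
2. *$N<\infty$, and every limit point of $\mu_t$ is stationary, has exactly $N$ atoms, and has $N$ active gaps.*

**Corollary 1 (Infinite width).** *Under Assumption 1, $\mu_t\to\nu$ for every $\mu_0$ with infinite support.*

**Corollary 2 (One extra neuron).** *If $\nu$ has $k$ atoms and no other mass, then $\mu_t\to\nu$ for every $\mu_0$ with $N\ge k+1$.*

**Corollary 3 (Optimal order at every width).** *Let $\nu$ have density $e^\psi$, with $\psi$ of bounded variation on $\mathbb T$. There are $c,C>0$, depending only on $\nu$ and $p$, such that for every $\mu_0$ with $N<\infty$,*

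$$
cN^{-4}\le\inf_{\#\operatorname{supp}\mu\le N}L(\mu)\le\lim_{t\to\infty}L(\mu_t)\le CN^{-4}.
$$

**Remark.** Corollary 1 needs neither convergence of the flow nor full support of $\mu_0$, which are the two hypotheses of [CB18]. On the circle, it removes the small-risk condition from the convergence statement of [CCCF26, Theorem 1.7], although it does not give their rate. Example 1 shows that $k+1$ cannot be replaced by $k$ in Corollary 2.

### 4.2. Proof of Theorem 1

If $L_\infty=0$, then (2.1) gives $\Omega=\{\nu\}$, which is the first alternative. Assume that $L_\infty>0$. Proposition 3 applies to every $\mu\in\Omega$, because limit points have at most $N$ support points.

**Step 1: Uniformity over the limit set.** We claim that there is $\eta>0$ such that, whenever $\mu\in\Omega$ and $u_\mu(\theta)\ge-4\eta$,

$$
u_\mu''(\theta)\le-2\eta,\qquad\text{and}\qquad u_\mu'(\theta)=0\ \Longrightarrow\ \theta\in\operatorname{supp}\mu. \tag{4.1}
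$$

Otherwise there are violations $(\mu^n,\theta^n)$ for $\eta=1/n$. Along a subsequence they converge to some $(\mu,\theta)\in\Omega\times\mathbb T$ with $u_\mu(\theta)\ge0$. By Proposition 3, $\theta$ is an atom of $\mu$ and $u_\mu''(\theta)<0$.

Hence $u_{\mu^n}''\le-c$ on a fixed open arc $V\ni\theta$ for large $n$, and the first part of (4.1) holds. Moreover, $\mu^n(V)>0$, so $V$ contains a support point of $\mu^n$. By strict concavity, this is the only critical point of $u_{\mu^n}$ in $V$. So the second part holds as well, a contradiction.

Now $u_t$ approaches $\{u_\mu:\mu\in\Omega\}$ in $C^2$. By (4.1), $u_\mu'$ does not vanish where $u_\mu=-\eta$. Compactness and Proposition 1(c) give a time $t_0$ such that, for $t\ge t_0$,

$$
u_t(\theta)\ge-3\eta\ \Longrightarrow\ u_t''(\theta)\le-\eta, \tag{4.2}
$$

$$
u_t(\theta)=-\eta\ \Longrightarrow\ u_t'(\theta)^2>\|\partial_tu_t\|_\infty. \tag{4.3}
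$$

**Step 2: No neuron lies in a well.** This step adapts the trapping argument of [CB18]. For $z\in\operatorname{supp}\mu_0$, the function $y(t)=u_t(\theta_t(z))$ satisfies

$$
\dot y=-u_t'(\theta_t(z))^2+(\partial_tu_t)(\theta_t(z)).
$$

By (4.3), $\dot y<0$ whenever $y=-\eta$ and $t\ge t_0$. So if $y(t_1)<-\eta$ for some $t_1\ge t_0$, then $y<-\eta$ from then on.

The same would hold for all $z'$ in a neighborhood of $z$, which has positive $\mu_0$-measure. On that neighborhood, $m_t\ge m_{t_1}e^{\kappa\eta(t-t_1)}$. This contradicts the bound on the total mass. Therefore

$$
u_t(\theta_t(z))\ge-\eta\qquad\text{for all } z\in\operatorname{supp}\mu_0,\ t\ge t_0. \tag{4.4}
$$

**Step 3: No two neurons share a peak.** Let $z\ne z'$ lie in $\operatorname{supp}\mu_0$. Suppose that at some time $t_1\ge t_0$, a closed arc with endpoints $\theta_{t_1}(z)$ and $\theta_{t_1}(z')$ lies in $\{u_{t_1}>-3\eta\}$. Let $A_t$ be its image under the flow.

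While $A_t\subset\{u_t>-3\eta\}$, the function $u_t$ is concave on $A_t$ by (4.2). Then (4.4) improves the bound to $u_t\ge-\eta$ on $A_t$. By continuity, the inclusion holds for all $t\ge t_1$. Consequently, the length of $A_t$ satisfies

$$
\frac d{dt}|A_t|=-\int_{A_t}u_t''\ge\eta\,|A_t| .
$$

This is impossible, since $0<|A_t|\le\pi$.

**Step 4: Counting.** Fix $\mu\in\Omega$, and choose distinct points $z_1,\dots,z_n\in\operatorname{supp}\mu_0$. Along a sequence of times, $\mu_t\to\mu$ and $\theta_t(z_j)\to\vartheta_j$ for each $j$.

By (4.4), $u_\mu(\vartheta_j)\ge-\eta$. By Step 3 and uniform convergence of $u_t$, the points $\vartheta_j$ lie in distinct components of $\{u_\mu>-2\eta\}$. Each component contains a local maximum of $u_\mu$, which belongs to $\operatorname{supp}\mu$ by (4.1).Thus $n\le\#\operatorname{supp}\mu<\infty$. It follows that $N$ is finite and that $\mu$ has exactly $N$ atoms. All its gaps are active by Proposition 3. ∎

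### 4.3. Proofs of the corollaries

Corollary 1 is immediate. For Corollary 2, a finite teacher satisfies Assumption 1, and at most $k$ disjoint gaps can be active.

For Corollary 3, the second alternative of Theorem 1 holds, since $\nu$ is not finitely supported. Let $\mu\in\Omega$ have atoms $a_i$ and gap lengths $h_i$.

The oscillations of $\psi$ and of $\log p$ over the gaps have bounded sums, and $\sum_i h_i^2\le\pi^2$. By Lemma 2, all the numbers $|r_\mu(a_i)|$ are comparable with one another, and $|r_\mu(a_i)|\asymp h_i^2$. Hence $h_i\le C/N$ for every $i$.

For large $N$, solve $r_\mu''+r_\mu=-2e^\psi$ on each gap with the given endpoint values. This gives $\|r_\mu\|_\infty\le CN^{-2}$, and so $L(\mu)\le CN^{-4}$. For the remaining values of $N$, the identity $\int u_\mu\,d\mu=0$ gives $L(\mu)\le L(0)$, which suffices.

For the lower bound, let $\mu$ be any measure with at most $N$ atoms. Divide $\mathbb T$ into $2N$ open arcs of length $h=\pi/(2N)$. At least $N$ of them contain no atom.

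On such an arc $I$, test the first equation in (2.1) against a fixed nonnegative smooth bump rescaled to $I$. Cauchy–Schwarz gives $ch\le Ch^{-3/2}\|r_\mu\|_{L^2(I)}$. So $\int_Ir_\mu^2\ge ch^5$, and summing over the arcs gives $L(\mu)\ge cN^{-4}$. ∎

## 5. Guarantees When the Output Weights Are Frozen

### 5.1. Objective and result

In this section the circle is $\mathbb R/\mathbb Z$, and $\mu,\nu$ are probability measures. Let $G$ be the periodic function equal to $\frac12x(1-x)$ on $[0,1]$. It has an $\ell_1$ kink at zero, with $G''=\delta_0-1$ and $|G'|\le\frac12$. Define

$$
r=G*(\mu-\nu),\qquad u=G*r,\qquad E(\mu)=\frac12\int r^2\,dx=\frac12\|\mu-\nu\|_{\dot H^{-2}}^2 .
$$

Then

$$
r''=\mu-\nu,\qquad u''=r,\qquad \int r\,dx=0,\qquad |r'|\le1 .
$$

The functional $E$ is the risk of a network with activation $G$ in which only the biases are trained. Its Wasserstein gradient flow is $\mu_t=(X_t)_\#\mu_0$, where $\dot X_t=-u_t'(X_t)$ and $X_0=\mathrm{id}$.

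The argument of Appendix A.1, with $m_t\equiv1$, gives a unique global solution. It satisfies $\frac d{dt}E(\mu_t)=-D_t$, where $D_t=\int u_t'^2\,d\mu_t$.

**Theorem 2.** *Let $\nu$ be any probability measure, and let $\mu_0$ have a density $\rho_0\le M$. Then $E(\mu_t)\to0$ and $\mu_t\to\nu$. If also $\rho_0\ge\alpha_0>0$ and $\nu\ge\alpha\,dx$ with $\alpha>0$, then*

$$
E(\mu_t)\le\frac{M}{4\alpha_0\alpha\,t}\qquad\text{for all }t>0 .
$$

**Remark.** No smallness or smoothness is assumed. The locality condition discussed in [CCCF26, Remark 1.5] is therefore unnecessary for convergence when $d=1$ and $s=2$. Some condition on $\mu_0$ is needed, since a finitely supported measure remains so.

### 5.2. An identity for the local scale

Each $X_t$ is a $C^1$ diffeomorphism. Its derivative $J_t=\partial_aX_t$ is the scale of the cloud of neurons near the label $a$. As in (1.2), this scale is driven by the $\ell_1$ potential:

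$$
\lambda_t(a):=\log J_t(a)=-\int_0^t r_s(X_s(a))\,ds. \tag{5.1}
$$

Put $j_t=J_t\circ X_t^{-1}$.

**Lemma 3.** *For all $t\ge0$,*

$$
\int(\partial_a\lambda_t)^2\,da+2\int_0^t\!\!\int j_s\,d\nu\,ds=2\int_0^t\!\!\int j_s\,d\mu_s\,ds\le2Mt .
$$

*In particular, $\|\lambda_t\|_\infty\le\sqrt{2Mt}$.*

*Proof.* By (5.1), $\lambda_t$ is Lipschitz in $a$, and

$$
\partial_a\lambda_t=-\int_0^tr_s'(X_s)J_s\,ds\qquad\text{for almost every } a .
$$

Thus $t\mapsto\partial_a\lambda_t$ is locally Lipschitz into $L^2$. The function $j_t$ is Lipschitz, and $j_t'\circ X_t=\partial_a\lambda_t$ almost everywhere. For almost every $t$, a change of variables and an integration by parts give

$$
\frac d{dt}\int(\partial_a\lambda_t)^2da=-2\int j_t'\,r_t'\,dx=2\int j_t\,d(\mu_t-\nu).
$$

Now integrate in time, using $\lambda_0=0$ and $\int j_t\,d\mu_t=\int J_t\rho_0\,da\le M$.

Since $\int J_t\,da=1$, the function $\lambda_t$ has a zero. The last claim follows by Cauchy–Schwarz. ∎

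**Remark.** The first term in Lemma 3 is $-2$ times the integral of the Schwarzian derivative of $X_t$. The identity is an integrated form of the classical rule by which the Schwarzian evolves under a flow [OT05].

### 5.3. Proof of Theorem 2

**Convergence.** Let $\delta_T=\int_T^\infty D_t\,dt$, which tends to zero. Choose $K=K(T)\to\infty$ with $K\le\sqrt T$ and $K^2\delta_T\to0$.

Divide $[T,2T]$ into $\lfloor\sqrt T/K\rfloor$ equal windows. Their length $\ell$ lies in $[K\sqrt T,2K\sqrt T]$. On some window $[t,t+\ell]$, the integral of $D$ is at most $\delta_T\ell/T$. For $s$ in this window, Cauchy–Schwarz gives

$$
\int|X_s-X_t|\,d\mu_0\le\Big(\ell\int_t^{t+\ell}D_\tau\,d\tau\Big)^{1/2}\le2K\sqrt{\delta_T}.
$$

Because $|r_s'|\le1$ and $|G'|\le\frac12$, it follows that

$$
\int|r_s(X_s)-r_t(X_t)|\,d\mu_0\le3K\sqrt{\delta_T}.
$$

Average over $s$ in the window, and apply (5.1) and Lemma 3:

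$$
\int|r_t|\,d\mu_t\le\frac{\|\lambda_{t+\ell}-\lambda_t\|_\infty}{\ell}+3K\sqrt{\delta_T}\le\frac{4\sqrt M}{K}+3K\sqrt{\delta_T}\longrightarrow0 .
$$

Some limit point $\mu$ therefore has $r=0$ on its support. On each gap, $r''=-\nu\le0$, so $r\ge0$ everywhere. Since $\int r\,dx=0$, we get $r=0$.

The energy is nonincreasing and weakly continuous. Hence $E(\mu_t)\to0$, and every limit point equals $\nu$.

**Rate.** Put $Q_t=\int j_t\,dx$. Lemma 3 gives $\int_0^TQ_t\,dt\le MT/\alpha$. The density of $\mu_t$ is at least $\alpha_0/j_t$. Therefore

$$
2E(\mu_t)=-\int r_t'\,u_t'\,dx\le\int|u_t'|\,dx\le\Big(\frac{D_tQ_t}{\alpha_0}\Big)^{1/2}.
$$

While $E(\mu_t)>0$, this gives $\frac d{dt}E(\mu_t)^{-1}\ge4\alpha_0/Q_t$. Finally,

$$
\int_0^T\frac{dt}{Q_t}\ge\frac{T^2}{\int_0^TQ_t\,dt}\ge\frac{\alpha T}M ,
$$

which proves the bound. ∎

## 6. Discussion

Both theorems rest on one fact. For a kinked activation, the local scale of the neuron cloud is driven by the $\ell_1$ potential of $\mu-\nu$. When both layers are trained, this potential has the same sign at every neuron of a non-optimal limit point. When the output weights are frozen, it yields an exact identity that limits how strongly the cloud can concentrate.

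We have not solved the general problem of mean-field convergence. Our proofs use the order structure of the circle and the nonnegativity of the weights. At infinite width, Theorem 1 also uses Assumption 1 to exclude infinite chains of shrinking gaps, and we do not know whether that assumption can be dropped. Signed networks, higher input dimensions and rates in Theorem 1 are not covered.

## Appendix A. Deferred Proofs

### A.1. Proof of Proposition 1

(a) Both equations follow from $(|\sin|)''+|\sin|=2\delta_0$ on $\mathbb T$. If measures converge weakly, their residuals converge pointwise and are uniformly Lipschitz, so they converge uniformly. The potentials then converge in $C^2$ by (2.1).

(b) Regard (1.1) as an ordinary differential equation for $(\theta-\mathrm{id},m)\in C(\mathbb T)^2$. On bounded sets, $r$ depends Lipschitz continuously on $(\theta,m)$ in the uniform norm. By (2.1), so does $u$ in the $C^2$ norm. Hence the equation has a unique local solution.

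The kernel

$$
\mathcal K(\theta,y)=\int|\sin(\theta-x)|\,|\sin(y-x)|\,p(x)\,dx
$$

is $C^1$, and $L(\mu)=\frac12\iint\mathcal K\,d(\mu-\nu)\,d(\mu-\nu)$. Differentiating gives $\frac d{dt}L(\mu_t)=-D(\mu_t)$. Next,

$$
2(\min p)\,\mu(\mathbb T)\le\iint|\sin(x-y)|\,p(x)\,dx\,\mu(dy)\le C\big(1+\sqrt{L(\mu)}\big).
$$

So the total mass and $\|u_t\|_{C^2}$ remain bounded, and the solution is global. The velocity is Lipschitz, so each $\theta_t$ is a homeomorphism.

(c) The curve $\mu_t$ lies in a weakly compact set and is Lipschitz in the bounded-Lipschitz metric. By (a), $D$ is weakly continuous. Thus $t\mapsto D(\mu_t)$ is uniformly continuous. It is also integrable, so it tends to zero. This proves the claims about $\Omega$. Finally,

$$
\partial_tu_t(\theta)=-\int\big(\partial_y\mathcal K(\theta,y)\,u_t'(y)+\kappa\,\mathcal K(\theta,y)\,u_t(y)\big)\,\mu_t(dy),
$$

so $\|\partial_tu_t\|_\infty\le C\sqrt{D(\mu_t)}\to0$. ∎

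### A.2. Proof of Lemma 2

Let $-A$ and $-B$ be the endpoint values of the solution of (3.1) when $\xi$ is Lebesgue measure. By Lemma 1, $A,B>0$. Apply Lemma 1 to $\xi-g_-\,dx$ and to $g_+\,dx-\xi$. Linearity gives

$$
g_-A\le|r(a)|\le g_+A,\qquad g_-B\le|r(b)|\le g_+B .
$$

It remains to show that $A,B\asymp h^2$ and $|\log(A/B)|\le C(h^2+\omega)$.

Let $x_0$ be the midpoint of $I$. The solution for Lebesgue measure is $v-\Pi v$, where $v(x)=2\cos(x-x_0)-2$ and $\Pi$ is the projection onto $\operatorname{span}(\sin,\cos)$ in $L^2(I,p)$.

Write $x=x_0+hy/2$ with $|y|\le1$. Uniformly in $y$:

- $v=-\frac{h^2}4\big(y^2+O(h^2)\big)$;
- the range of $\Pi$ has a basis $1+O(h^2)$, $y+O(h^2)$;
- $p(x)=p(x_0)(1+O(\omega))$.

For the constant weight on $[-1,1]$, the projection of $y^2$ onto affine functions is $\frac13$. Perturbing the two normal equations gives

$$
A,\ B=\frac{h^2}6\big(1+O(h^2+\omega)\big).
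$$

By uniform continuity of $p$, this proves both claims for $h\le h_0$, with $h_0$ depending only on $p$. For $h_0\le h\le\pi$, the numbers $A$ and $B$ are positive continuous functions of $(a,h)$ on a compact set. The claims then hold after adjusting the constants. ∎
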